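\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\nb}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\near}{\mathrm{near}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
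\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the optimal growth classes for the local pressure expansion for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bradshaw and Tsai proved that a uniformly locally square integrable solution of the Navier-Stokes equations on $\R^3\times(0,T)$ is mild exactly when its pressure has a distributional local expansion. We find the growth at spatial infinity for which this equivalence holds. If the far-field integrals converge absolutely, no hypothesis is needed. If they are improper integrals defined by radial cut-offs, the equivalence holds in the class $\iint|u|^2e^{-a|x|^2}<\infty$ if and only if $a\le 1/(4T)$, and the counterexamples are classical solutions. If they converge independently of the cut-offs, it holds in the class $\iint |u|^2e^{-|x|h(|x|)}<\infty$, with $h$ nondecreasing, if and only if $\int^\infty dr/h=\infty$. As applications we characterize mild solutions by their mean velocity at infinity and show that certain symmetric solutions of almost cubic growth are automatically mild.
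\end{abstract}

\section{Introduction}

We consider the Navier-Stokes equations for a velocity $u$ and a pressure $p$,
\begin{equation}\label{NS}
\pd_tu-\Delta u+\nb\cdot F+\nb p=0,\qquad \nb\cdot u=0,\qquad F=u\otimes u,
\end{equation}
on $\R^3\times(0,T)$, $0<T<\infty$, with initial data $u_0$. If $u$ decays, the pressure is $R_iR_jF_{ij}$, where $R_i$ are the Riesz transforms, and $u$ is mild:
\begin{equation}\label{mild}
u(t)=e^{t\Delta}u_0-\int_0^te^{(t-s)\Delta}\PP\nb\cdot F(s)\,ds,\qquad \PP=I+R\otimes R .
\end{equation}
Without decay both formulas may fail, as they do for the parasitic solutions $u=g(t)$, $p=-x\cdot g'(t)$. Local energy estimates depend on the pressure formula, while perturbation and uniqueness arguments depend on \eqref{mild}. One therefore wants to know when the two select the same solutions.

For the class $L^2_\uloc(0,T)$, defined by $\sup_{x_0}\int_0^T\int_{B_1(x_0)}|u|^2<\infty$, Lemari\'e-Rieusset \cite[Ch.~11]{LR} proved such an equivalence with a pressure defined by Littlewood-Paley theory. Bradshaw and Tsai \cite[Theorems 1.4 and 1.5]{BT} proved it in the same class for the distributional local pressure expansion (DLPE) recalled below. Bradshaw and Kukavica \cite{BK}, extending \cite{Ku}, later showed that uniformly local weak solutions become DLPE solutions after a time dependent change of frame. The largest class in which the pressure has been characterized seems to be that of Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL},
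\begin{equation}\label{W}
\int_0^\tau\!\!\int\frac{|u|^2}{(1+|x|)^4}\,dx\,dt<\infty\qquad\text{for all }\tau<T.
\end{equation}
It allows growth just below $|x|^{1/2}$. The same limit appears in the work of Cobb and Koch \cite{CK} on the planar Euler equations; see \cite{Cobb} for bounded solutions.

In this paper we determine how far the equivalence extends. We begin with definitions that impose nothing on $u$ at infinity. Let $Q=\R^3\times(-\infty,T)$ and let $\cD'_+$ be the space of distributions on $Q$ that vanish for $t<0$. Functions on $\R^3\times(0,T)$ are extended by zero. By \emph{initial data} we mean a divergence free $u_0\in\cD'(\R^3)$ such that
\begin{equation}\label{data}
e^{-|x|^2/4\tau}u_0\in\cS'(\R^3)\qquad\text{for all }0<\tau<T .
\end{equation}
This only says that $e^{t\Delta}u_0$ is defined for $t<T$.

\begin{definition}\label{def.weak}
A pair $u\in L^2_\loc(\R^3\times[0,T))$, $p\in\cD'_+$ is a {\bf weak solution} with initial data $u_0$ if
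\begin{equation}\label{weak}
\pd_tu-\Delta u+\nb\cdot F+\nb p=u_0\,\delta(t),\qquad\nb\cdot u=0\qquad\text{in }\cD'(Q).
\end{equation}
\end{definition}

An \emph{exhaustion} is a sequence $\chi=(\chi_k)$ of real functions in $C_c^\infty(\R^3)$ such that $\sup_k\|\chi_k\|_{C^m}<\infty$ for every $m$, and $\chi_k=1$ on any given ball for large $k$. As in \cite{BT}, fix $\Theta\in C_c^\infty(B_4)$ equal to $1$ on $B_2$, and put $\theta_R=\Theta(\cdot/R)$ and $K_{ij}=\pd_i\pd_j(4\pi|x|)^{-1}$. A typical exhaustion is $\chi_k=\theta_{2^k}$. Set
\begin{equation}\label{ukpk}
p^k=R_iR_j(\chi_kF_{ij}),\qquad u^k=e^{t\Delta}u_0-\int_0^te^{(t-s)\Delta}\PP\nb\cdot(\chi_kF)\,ds,
\end{equation}
where $R_iR_j$ acts on integrable functions by duality. For a ball $B=B_R(x_0)$ and $x\in B$, let $p_\near=R_iR_j(\theta_R(x_0-\cdot)F_{ij})$ and
\begin{equation}\label{far}
p^k_\far(x,t)=\int\big(K_{ij}(x-y)-K_{ij}(x_0-y)\big)(1-\theta_R(x_0-y))\,\chi_k(y)F_{ij}(y,t)\,dy .
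\end{equation}

\begin{definition}\label{def.main}
Let $u\in L^2_\loc(\R^3\times[0,T))$. We say that $u$ is {\bf mild along $\chi$} if $u^k\to u$ in $\cD'(Q)$. We say that $p\in\cD'_+$ satisfies the {\bf DLPE along $\chi$} if, for every ball $B$, the functions $p_\far^k$ converge in $\cD'(B\times(-\infty,T))$ and, on this set,
\[
p=p_\near+\lim_{k\to\infty}p^k_\far+c_B(t)
\]
for a distribution $c_B$ of $t$ alone. Either property holds {\bf unconditionally} if it holds along every exhaustion.

It holds {\bf absolutely} if, in addition, the corresponding integral without $\chi_k$ is a Lebesgue integral. For \eqref{mild} this means that the integrand is integrable in $(y,s)$ for a.e.\ $(x,t)$. For \eqref{far} it means that the integrand is integrable over $B\times\R^3\times(0,\tau)$ for all $B$ and $\tau<T$.
\end{definition}

The absolute notions are the ones used in \cite{BT}. Unconditional convergence is the usual way to integrate distributions \cite{DV}, and it does not depend on an origin or a cut-off. Convergence along one exhaustion is the weakest notion. One implication holds with no restriction.

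\begin{theorem}\label{thm.A}
Let $u\in L^2_\loc(\R^3\times[0,T))$ be mild along $\chi$ with initial data $u_0$. Then there is $p$ such that $(u,p)$ is a weak solution and $p$ satisfies the DLPE along $\chi$. The same is true with ``along $\chi$'' replaced by ``unconditionally'' or by ``absolutely''.
\end{theorem}

For the converse, call $h:[0,\infty)\to(0,\infty)$ a \emph{rate} if it is continuous and nondecreasing, and a \emph{T\"acklind rate} if also $\int_0^\infty dr/h(r)=\infty$.

\begin{theorem}\label{thm.B}
Let $(u,p)$ be a weak solution.
\begin{enumerate}
\item[(i)] If $p$ satisfies the DLPE along $\chi$ and
\begin{equation}\label{G}
\int_0^\tau\!\!\int|u(x,t)|^2e^{-|x|^2/4(\tau-t)}\,dx\,dt<\infty\qquad\text{for all }\tau<T,
\end{equation}
then $u$ is mild along $\chi$. In particular this applies if $\int_0^T\!\int|u|^2e^{-|x|^2/4T}<\infty$.
\item[(ii)] If $p$ satisfies the DLPE unconditionally and, for a T\"acklind rate $h$,
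\begin{equation}\label{T}
\int_0^\tau\!\!\int|u(x,t)|\,e^{-|x|h(|x|)}\,dx\,dt<\infty\qquad\text{for all }\tau<T,
\end{equation}
then $u$ is unconditionally mild.
\item[(iii)] If $p$ satisfies the DLPE absolutely, then $u$ is absolutely mild.
\end{enumerate}
\end{theorem}

One might hope to remove the growth conditions in (i) and (ii). The next two theorems show that both are optimal, the first one including the constant $1/(4T)$. We write $H^\infty=\bigcap_mH^m(\R^3)$.

\begin{theorem}\label{thm.C}
Let $a>1/(4T)$ and let $\chi$ be any exhaustion by radial functions. There is a weak solution $(u,p)$ with data $u_0=u(\cdot,0)\in C^\infty\cap H^{-3/2}(\R^3)$ and
\begin{equation}\label{classical}
u\in C(\R^3\times[0,T])\cap C^\infty((0,T];H^\infty),\qquad\int_0^T\!\!\int|u|^2e^{-a|x|^2}\,dx\,dt<\infty,
\end{equation}
such that $p$ satisfies the DLPE along every radial exhaustion, but $u$ is not mild along $\chi$. If $\Theta$ is radial and $\chi_k=\theta_{2^k}$, the solution can be chosen so that $u^k$ converges in $\cD'(Q)$, to a limit different from $u$.
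\end{theorem}

\begin{theorem}\label{thm.D}
Let $h$ be a rate with $\int_0^\infty dr/h(r)<\infty$. There is a weak solution $(u,p)$ with $u_0=0$, $u=0$ for $t<T/2$, and
\[
\int_0^T\!\!\int(|u|+|u|^2)\,e^{-|x|h(|x|)}\,dx\,dt<\infty,
\]
such that $p$ satisfies the DLPE unconditionally, while along every exhaustion $u^k$ converges to one and the same limit, which is not $u$.
\end{theorem}

\noindent{\bf Comments on Theorems \ref{thm.A}--\ref{thm.D}}
\begin{enumerate}
\item Absolute convergence of either integral is equivalent to \eqref{W}, see Lemma \ref{lem.abs}. The absolute case thus contains the equivalence in \cite{BT} (Remark \ref{rem.BT}). It is close to what can be read off from \cite{FL}. The new results are those beyond \eqref{W}, where the admissible growth goes from $|x|^{1/2}$ to Gaussian and T\"acklind growth.

\item Under \eqref{G} we prove more than the equivalence. For every weak solution, parasitic or not, and every exhaustion,
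\begin{equation}\label{defect}
(u-u^k)+\int_{-\infty}^t\nb(p-p^k)\,ds\to0\qquad\text{in }\cD'(Q),
\end{equation}
whether or not the two terms converge separately.

\item The solutions in Theorem \ref{thm.C} attain their data locally uniformly, and $e^{t\Delta}u_0\in L^1(0,T;L^2)$. So they meet the hypotheses of \cite[Theorem 1.5]{BT} on the initial data. They are smooth with finite energy at each positive time.

\item The solution in Theorem \ref{thm.D} is built by convex integration. We do not know whether it can be taken smooth or suitable.
\end{enumerate}

The idea behind Theorem \ref{thm.B} is that $u+\int^t\nb p\,ds$ solves a heat equation whose source is local in $x$. This is related to Wolf's device of adding a harmonic pressure gradient to the velocity \cite{Wolf}, and to the fact, used by Brandolese and Vigneron \cite{BV}, that the Oseen kernel equals its algebraic tail up to a Gaussian error. In Theorem \ref{thm.C} we use rapidly oscillating data to create a prescribed stress in a short initial layer. This mechanism goes back to Bourgain and Pavlovi\'c \cite{BP} and was developed in \cite{CP,CH}. We combine it with the Beltrami waves of De Lellis and Sz\'ekelyhidi \cite{DS}, and choose stresses whose truncations create no pressure. The proof of Theorem \ref{thm.D} uses the temporal intermittency and the temporal corrector of Cheskidov and Luo \cite{CL}.

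Section \ref{sec.heat} treats the heat equation. Sections \ref{sec.DLPE} and \ref{sec.abs} examine the three notions of convergence. Theorems \ref{thm.A} and \ref{thm.B} are proved in Section \ref{sec.equiv}, Theorem \ref{thm.C} in Section \ref{sec.smooth}, and Theorem \ref{thm.D} in Section \ref{sec.wild}. Applications are in Section \ref{sec.app}.

We write $G_t$ for the heat kernel and $\mathring S=S-\frac13(\tr S)I$ for the traceless part of a matrix. The operator $J$ is the inverse of $\pd_t$ on $\cD'_+$, that is, $\langle Jf,\psi\rangle=\langle f,\int_t^T\psi\,ds\rangle$. Throughout, $\eta\in C_c^\infty(B_1)$ is radial with integral one, and $\eta_R=R^{-3}\eta(\cdot/R)$. We often use
\[
\PP\nb\cdot S=\nb\cdot S+\nb R_iR_jS_{ij},\qquad R_iR_j(\rho\,\delta_{ij})=-\rho .
\]

\section{A heat equation with rapidly growing source}\label{sec.heat}

We use the following theorem of T\"acklind \cite{Ta}; for the uniqueness part in $\R^n$ see \cite[Theorem 11.9]{Gr}. Let $h$ be a rate and $\tau>0$. If $h$ is a T\"acklind rate, a classical solution of the heat equation on $\R^n\times[0,\tau]$ with zero initial value and $|z|\le Ce^{|x|h(|x|)}$ is zero. If it is not, there is a nonzero such solution on $\R\times[0,\tau]$.

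Let $\cT$ be the set of $f\in\cD'_+$ such that, for every $t_0<T$, there are $C$, $m$ and a T\"acklind rate $h$ with
\[
|\langle f,\psi\rangle|\le Ce^{Rh(R)}\|\psi\|_{C^m}\qquad\text{for all }R\ge1,\ \psi\in\cD(B_R\times(-\infty,t_0)).
\]
Let $\cT_0\subset\cT$ be the vector space defined in the same way with the bound $Ce^{CR^2}\|\psi\|_{C^m}$. Both sets are preserved by $J$ and by constant coefficient differential operators.

\begin{lemma}\label{lem.unique}
We have $\cT+\cT_0\subset\cT$. If $z\in\cT$ and $(\pd_t-\Delta)z=0$ in $Q$, then $z=0$.
\end{lemma}

\begin{proof}
For the first claim we check that $h(r)+Cr$ is a T\"acklind rate if $h$ is. This is clear if $h(r)\ge r$ for all large $r$. Otherwise $h(R)\le R$ for arbitrarily large $R$, and then $\int_{R/2}^Rdr/(h+Cr)\ge1/(2+2C)$. For the second claim, a space-time mollification of $z$ is a smooth solution that vanishes for $t\le-1$ and is bounded by $Ce^{2|x|h(|x|+1)}$ for $t\le t_0$. It is zero by T\"acklind's theorem.
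\end{proof}

We next describe the sources that have a heat potential. Let $\cG$ be the space of $f\in\cD_+'$ such that, whenever $0<t_0<\tau<T$, there are $C$ and $m$ with
\[
|\langle f,\phi\rangle|\le C\|\phi\|_{m,\tau},\qquad\|\phi\|_{m,\tau}:=\max_{|\alpha|\le m}\ \sup_{y\in\R^3,\,-1\le s\le t_0}e^{|y|^2/4(\tau-s)}|\pd^\alpha_{y,s}\phi(y,s)|,
\]
for all smooth $\phi$ which vanish for $s\ge t_0$ and for large $|y|$. Clearly $\cG\subset\cT_0$. The space $\cG$ contains:
\begin{itemize}
\item every function with $\int_0^\tau\!\int|f|e^{-|y|^2/4(\tau-s)}\,dy\,ds<\infty$ for all $\tau<T$;
\item every $f\in\cD'_+$ which is \emph{tempered}, meaning that $\kappa(t)f\in\cS'(\R^4)$ for all $\kappa\in\cD(-\infty,T)$;
\item $u_0\,\delta(t)$, by \eqref{data} applied with a value between $\tau$ and $T$.
\end{itemize}

\begin{lemma}\label{lem.heat}
The heat potential $\cH f=\int_{-\infty}^te^{(t-s)\Delta}f\,ds$ extends from tempered $f$ to a linear map $\cH:\cG\to\cT_0$. It satisfies $(\pd_t-\Delta)\cH f=f$, and $\cH(\chi_kf)\to\cH f$ in $\cD'(Q)$ for every exhaustion.
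\end{lemma}

\begin{proof}
Let $\psi\in\cD(B_R\times(-\infty,t_0))$, let $t_0<\tau'<\tau<T$, and put $\phi(s)=\int_s^Te^{(t-s)\Delta}\psi(t)\,dt$. For $-1\le t\le t_0$ we have $1_{B_R}\le Ce^{CR^2}G_{\tau'-t}$. The map $\psi\mapsto\phi$ commutes with all derivatives and $e^{(t-s)\Delta}G_{\tau'-t}=G_{\tau'-s}$. Therefore
\[
|\pd^\alpha\phi(y,s)|\le Ce^{CR^2}\|\psi\|_{C^{|\alpha|}}\,e^{-|y|^2/4(\tau'-s)},\qquad-1\le s\le t_0 .
\]
Since $\tau'<\tau$, it follows that $\|(1-\chi_k)\phi\|_{m,\tau}\to0$. Hence $\langle\cH(\chi_kf),\psi\rangle=\langle f,\chi_k\phi\rangle$ has a limit, independent of $\chi$ and bounded by $Ce^{CR^2}\|\psi\|_{C^m}$. We define $\langle\cH f,\psi\rangle$ to be this limit. If $\psi=(-\pd_t-\Delta)\varphi$ with $\varphi\in\cD(Q)$, then $\phi=\varphi$, which gives the equation.
\end{proof}

We set $e^{t\Delta}u_0=\cH(u_0\delta)$. It is divergence free by Lemma \ref{lem.unique}. The distributions $p^k$ are tempered, so the fields $u^k$ in \eqref{ukpk} lie in $\cT_0$, and
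\begin{equation}\label{stokesk}
(\pd_t-\Delta)u^k+\nb\cdot(\chi_kF)+\nb p^k=u_0\,\delta,\qquad\nb\cdot u^k=0 .
\end{equation}

\section{The pressure expansion along an exhaustion}\label{sec.DLPE}

In this section and the next, $u\in L^2_\loc(\R^3\times[0,T))$ need not solve any equation.

\begin{lemma}\label{lem.grad}
A distribution $p\in\cD'_+$ satisfies the DLPE along $\chi$ if and only if $\nb p^k\to\nb p$ in $\cD'(Q)$. If $\nb p^k$ converges, its limit is $\nb p$ for some $p\in\cD'_+$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a ball or $\R^3$, and let $\varphi\in\cD(\Omega)$ have integral one. For a test function $\psi$ on $\Omega\times(-\infty,T)$, the function $\psi-\varphi\int\psi\,dx$ has zero spatial mean, so it is the divergence of a test field. Thus if $\nb f_k$ converges on $\Omega\times(-\infty,T)$, so does $f_k-\int f_k\varphi\,dx$. With $\Omega=\R^3$ this gives the last claim.

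Fix $B=B_R(x_0)$. For large $k$ we have $\nb p^k=\nb p_\near+\nb p^k_\far$ in $B$. So the DLPE implies $\nb p^k\to\nb p$. Conversely, if $\nb p^k\to\nb p$, then $\nb p^k_\far\to\nb(p-p_\near)$ in $B$. The function $p^k_\far$ is harmonic in $B$ and vanishes at $x_0$, so its integral against $\varphi=\eta_R(\cdot-x_0)$ is zero. Hence $p^k_\far$ converges, and $p-p_\near-\lim p^k_\far$ has zero gradient.
\end{proof}

Unconditional convergence does not limit the size of $u$, but it does restrict the traceless part of $u\otimes u$.

\begin{lemma}\label{lem.tempered}
If $\nb p^k$ converges in $\cD'(Q)$ for every exhaustion, then $\mathring F$ is tempered.
\end{lemma}

\begin{proof}
Let $\gamma\in\cD(-\infty,T)$, $F^\gamma=\int F\gamma\,dt$, and $\Lambda_{ab}=F^\gamma_{ij}R_iR_j\pd_a\pd_b\eta\in L^1_\loc(\R^3)$. Then
\[
\int\chi_k\Lambda_{ab}\,dy=-\langle\pd_ap^k,\gamma\,\pd_b\eta\rangle
\]
converges for every exhaustion. We claim that, for some $m$, $|\int\Lambda_{ab}\varphi|\le m\|\varphi\|_{C^m}$ for all test functions $\varphi$ supported outside $B_m$. If not, there are $\varphi_m$ supported outside $B_m$ with $\|\varphi_m\|_{C^m}\le1$ and $|\int\Lambda_{ab}\varphi_m|\ge m$. Then $(\chi_m)$ and $(\chi_m+\varphi_m)$ are both exhaustions, a contradiction. In particular $\Lambda_{ab}\in\cS'(\R^3)$.

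For $|y|>1$, Newton's theorem gives $R_iR_j\eta=K_{ij}$, and so $\Lambda_{ab}=\pd_a\pd_bK_{ij}\mathring F^\gamma_{ij}$. For $y\ne0$ the map $S\mapsto\nb^2K_{ij}(y)S_{ij}$ is injective on traceless symmetric matrices. Indeed, $f(y)=\frac{4\pi}3K_{ij}(y)S_{ij}=|y|^{-5}\,y\cdot Sy$ is homogeneous of degree $-3$. If $\nb^2f(y)=0$, Euler's identity gives $\nb f(y)=0$ and $f(y)=0$, and then $2S=\nb^2(|y|^5f)(y)=0$. The map therefore has a left inverse which is smooth in $y\neq 0$ and homogeneous of degree $5$. It follows that $\mathring F^\gamma\in\cS'(\R^3)$.

Finally let $\kappa\in\cD(-\infty,T)$. The bilinear form $(\gamma,\varphi)\mapsto\langle\mathring F^{\kappa\gamma},\varphi\rangle$ on $\cS(\R)\times\cS(\R^3)$ is continuous in $\varphi$. It is continuous in $\gamma$ by the Banach-Steinhaus theorem, being the limit of $\langle\mathring F^{\kappa\gamma},\theta_n\varphi\rangle$ as $n\to\infty$. The Schwartz kernel theorem gives $\kappa\mathring F\in\cS'(\R^4)$.
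\end{proof}

\section{Absolute convergence}\label{sec.abs}

Recall that the kernels of $e^{t\Delta}\PP$ and $e^{t\Delta}\PP\nb\cdot$ are bounded, respectively, by
\begin{equation}\label{oseen}
C(|x|+\sqrt t)^{-3}\quad\text{and}\quad C(|x|+\sqrt t)^{-4},
\end{equation}
see \cite[Ch.~11]{LR}.

\begin{lemma}\label{lem.abs}
Each of the two integrability conditions in Definition \ref{def.main} is equivalent to \eqref{W}. Under \eqref{W}, $u^k$ and $p^k_\far$ converge along every exhaustion to the corresponding expressions without $\chi_k$.
\end{lemma}

\begin{proof}
The integral of the second bound in \eqref{oseen}, evaluated at $(x-y,t-s)$, over a bounded set of $(x,t)$ is at most $C(1+|y|)^{-4}$. The kernel in \eqref{far} obeys the same bound. So \eqref{W} implies both conditions, and the last claim follows by dominated convergence.

For the converse write $v=\alpha\hat y+v^\perp$, where $\hat y=y/|y|$ and $v^\perp\perp y$. Differentiation gives
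\[
4\pi|y|^4\,\nb K_{ij}(y)v_iv_j=(3|v^\perp|^2-6\alpha^2)\hat y+6\alpha v^\perp .
\]
The squared length of this vector is $9|v^\perp|^4+36\alpha^4$. Hence $|\nb K_{ij}(y)v_iv_j|\ge c|v|^2|y|^{-4}$. By Taylor's formula, for large $|y|$,
\[
\int_B\big|(K_{ij}(x-y)-K_{ij}(x_0-y))v_iv_j\big|\,dx\ge c|v|^2|y|^{-4}.
\]
This settles \eqref{far}. Next, $R_iR_jG_t=K_{ij}-\int_0^t\pd_i\pd_jG_s\,ds$ away from the origin. So for $|x|\ge1$ and $t<T$ the kernel of $e^{t\Delta}\PP\nb\cdot$ is $\nb K_{ij}(x)+O(e^{-|x|^2/8T})$. For fixed $(x,t)$, the integrand in \eqref{mild} thus has length at least $c|u(y,s)|^2|y|^{-4}$ for large $|y|$ and all $s<t$.
\end{proof}

\begin{remark}\label{rem.BT}
Our conventions reduce to those of \cite{BT} when \eqref{W} holds, in particular for $u\in L^2_\uloc(0,T)$. First, one may normalize the pressure as the limit of $p^k-\int K_{ij}(-y)(1-\theta_1(-y))\chi_kF_{ij}\,dy$. Then $|c_B(t)|\le C_B\int|u|^2(1+|y|)^{-4}dy$, so $c_B$ is an integrable function. Second, suppose that \eqref{NS} and the DLPE hold only on the open interval $(0,T)$. Then, for $\varphi\in\cD(\R^3)$,
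\[
\frac d{dt}\int u\cdot\varphi\,dx=\int\big(u\cdot\Delta\varphi+F:\nb\PP\varphi\big)\,dx .
\]
The function $(1+|x|)^4|\nb\PP\varphi|$ is bounded by a Schwartz seminorm of $\varphi$. So $u(t)$ has a limit $u_0\in\cS'$ as $t\to0$, and $u$ is a weak solution with data $u_0$ which satisfies the DLPE absolutely. No continuity assumption at $t=0$ is needed.
\end{remark}

\section{Mild solutions and DLPE solutions coincide}\label{sec.equiv}

\begin{proof}[Proof of Theorem \ref{thm.A}]
If $u^k\to u$, then \eqref{stokesk} shows that $\nb\cdot u=0$ and
\[
\nb p^k\to u_0\delta-\nb\cdot F-(\pd_t-\Delta)u .
\]
By Lemma \ref{lem.grad} the limit is $\nb p$, where $p$ satisfies the DLPE along $\chi$. The right side does not involve $\chi$, which gives the unconditional statement. The absolute statement follows from Lemma \ref{lem.abs}.
\end{proof}

\begin{lemma}\label{lem.defect}
Let $(u,p)$ be a weak solution with $u\in\cT$ and $\mathring F\in\cG$. Then \eqref{defect} holds for every exhaustion.
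\end{lemma}

\begin{proof}
Put $q=p+\frac13|u|^2$ and $q^k=p^k+\frac13\chi_k|u|^2$. Equations \eqref{weak} and \eqref{stokesk} become
\begin{equation}\label{two}
(\pd_t-\Delta)u+\nb q=u_0\delta-\nb\cdot\mathring F,\qquad(\pd_t-\Delta)u^k+\nb q^k=u_0\delta-\nb\cdot(\chi_k\mathring F).
\end{equation}
Taking the divergence gives $-\Delta q=\pd_i\pd_j\mathring F_{ij}$ and $-\Delta q^k=\pd_i\pd_j(\chi_k\mathring F_{ij})$. Define
\[
V=u+J\nb q,\qquad V^k=u^k+J\nb q^k,\qquad\cL S=-\nb\cdot S+J\nb\pd_i\pd_jS_{ij}.
\]
Since $(\pd_t-\Delta)J\nb q=\nb q-J\nb\Delta q$, and likewise for $q^k$, we obtain
\[
(\pd_t-\Delta)V=u_0\delta+\cL\mathring F,\qquad(\pd_t-\Delta)V^k=u_0\delta+\cL(\chi_k\mathring F).
\]
We have assumed nothing about the growth of $q$. However, applying $J$ to \eqref{two} gives
\[
V=J\Delta u+J(u_0\delta-\nb\cdot\mathring F)\in\cT+\cT_0 .
\]
Also $V^k\in\cT_0$. The operator $\cL$ preserves $\cT_0$ and commutes with $\pd_t-\Delta$. So Lemmas \ref{lem.unique} and \ref{lem.heat} yield
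\[
V=e^{t\Delta}u_0+\cL\cH\mathring F,\qquad V^k=e^{t\Delta}u_0+\cL\cH(\chi_k\mathring F).
\]
As $\cL$ is continuous on $\cD'_+$, Lemma \ref{lem.heat} gives $V-V^k\to0$. This is \eqref{defect}, because $q-q^k=p-p^k$ on any given ball for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
In case (i), condition \eqref{G} and the bound $|u|\le1+|u|^2$ give $\mathring F\in\cG$ and $u\in\cG\subset\cT$. In case (ii), $u\in\cT$ by \eqref{T}, and $\mathring F\in\cG$ by Lemmas \ref{lem.grad} and \ref{lem.tempered}. So \eqref{defect} holds in both cases. If the DLPE holds along $\chi$, then $J\nb(p-p^k)\to0$ by Lemma \ref{lem.grad}, and therefore $u^k\to u$. In case (iii), Lemma \ref{lem.abs} gives \eqref{W}, hence \eqref{G}, and we conclude by (i) and Lemma \ref{lem.abs}.
\end{proof}

\section{Classical DLPE solutions which are not mild}\label{sec.smooth}

We first construct solutions for which $u\otimes u$ is close to a prescribed stress concentrated near $t=0$. We then choose the stress.

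Let $\xi_1,\dots,\xi_6$ be the unit vectors $(e_i\pm e_j)/\sqrt2$, $i<j$. The matrices $\xi_j\otimes\xi_j$ form a basis of the symmetric matrices, and their sum is $2I$. Since $S\mapsto(\tr S)I-S$ is invertible, the matrices $\Pi_j=I-\xi_j\otimes\xi_j$ also form a basis, and their sum is $4I$.

\subsection{An initial layer with prescribed stress}

Let $A=\{r<|x|<r'\}$ with $r\ge2$, and let $b>0$. Let $M\in C_c^\infty(A)$ be a symmetric matrix field with
\[
\nb\cdot M=0,\qquad|M|\le C_0e^{b|x|^2}.
\]
Write $M=\sum_jL_j(M)\Pi_j$ with linear forms $L_j$. Choose $\varphi\in C_c^\infty(A;[0,1])$ equal to $1$ on $\supp M$, and $C_1$, depending only on $C_0$, such that $2|L_j(M)|<C_1e^{b|x|^2}$. The functions
\[
\mu_j=\varphi\,\big(C_1e^{b|x|^2}+L_j(M)\big)^{1/2},\qquad\rho=4C_1\varphi^2e^{b|x|^2}
\]
belong to $C_c^\infty(A)$ and satisfy $\sum_j\mu_j^2\Pi_j=M+\rho I$. Pick unit vectors $\nu_j\perp\xi_j$ and set
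\[
\cB(x,X)=2\sum_j\mu_j(x)\big(\nu_j\cos(\xi_j\cdot X)-\xi_j\times\nu_j\,\sin(\xi_j\cdot X)\big).
\]
Then $\curl_X\cB=\cB$. Consequently $\Delta_X\cB=-\cB$ and $\nb_X\cdot(\cB\otimes\cB)=\frac12\nb_X|\cB|^2$. Moreover
\begin{equation}\label{mean}
\cB\otimes\cB=2(M+\rho I)+S,
\end{equation}
where $S$ is a finite sum of terms $c(x)e^{i\kappa\cdot X}$ with $\kappa\ne0$ and $c\in C_c^\infty(A)$. For $N\ge1$ define
\[
v=e^{-N^2t}\curl\,[\cB(x,Nx)]=e^{-N^2t}(N\cB+\curl_x\cB)(x,Nx),\qquad\beta_N(t)=2N^2e^{-2N^2t}.
\]
The field $v$ is divergence free and supported in $A$. For large $N$,
\begin{equation}\label{vbound}
|v|\le C_2Ne^{-N^2t}e^{b|x|^2/2},\qquad\text{with $C_2$ depending only on $C_0$}.
\end{equation}
Since $\|c\,e^{iN\kappa\cdot x}\|_{H^{-s}}=O(N^{-s})$ for $s\ge0$ and $\kappa\neq0$, we also have $\|v(0)\|_{H^{-3/2}}=O(N^{-1/2})$.

Let $Y=L^2\cap L^\infty(\R^3)$. By a \emph{strong solution} we mean a solution of \eqref{mild} in $C^\infty([0,T];H^\infty)$.

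\begin{lemma}\label{lem.layer}
Let $u$ be a strong solution. For large $N$ there is a strong solution $\tilde u=u+v+w$ with $w(0)=0$. As $N\to\infty$,
\[
\|w\|_{L^6(0,T;Y)}+\sup_{B_{r-1}\times[0,T]}|w|+\big\|\tilde u\otimes\tilde u-u\otimes u-\beta_N(M+\rho I)\big\|_{L^1(0,T;H^{-1})}\to0 .
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on everything except $N$. Call a function \emph{negligible} if it is bounded by $CNe^{-N^2t}1_A$. The product $u\otimes v$ is negligible. By \eqref{mean},
\begin{equation}\label{vv}
v\otimes v=\beta_N(M+\rho I)+\tfrac12\beta_NS(x,Nx)+\text{negligible}.
\end{equation}
We claim that $U=u+v$ satisfies
\begin{equation}\label{approx}
\pd_tU-\Delta U+\PP\nb\cdot(U\otimes U)=\PP(\nb\cdot E+e),\qquad\text{with $E$ and $e$ negligible}.
\end{equation}
Indeed,
\[
(\pd_t-\Delta)v=-e^{-N^2t}\curl\big[(2N\nb_x\cdot\nb_X\cB+\Delta_x\cB)(x,Nx)\big]
\]
is the divergence of a negligible matrix. The operator $\PP\nb\cdot$ annihilates $M+\rho I$, and it allows us to replace $S$ by $S'=S-\frac12(\tr S)I$. Since $\nb_X\cdot S'=0$, we have $\nb\cdot[S'(x,Nx)]=(\nb_x\cdot S')(x,Nx)$. Each component of this field is a finite sum of terms
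\[
c\,e^{iN\kappa\cdot x}=\frac1{iN|\kappa|^2}\Big(\nb\cdot(\kappa\,c\,e^{iN\kappa\cdot x})-(\kappa\cdot\nb c)\,e^{iN\kappa\cdot x}\Big).
\]
As $N^{-1}\beta_N1_A$ is negligible, \eqref{approx} follows.

Let $\tilde u$ be the maximal $H^\infty$ solution with data $U(0)$, and let $w=\tilde u-U$. Then
\begin{equation}\label{weq}
w=-\int_0^te^{(t-s)\Delta}\PP\big[\nb\cdot(U\otimes w+w\otimes U+w\otimes w+E)+e\big]ds .
\end{equation}
For $t\le T$, both $e^{t\Delta}\PP\nb\cdot$ and $e^{t\Delta}\PP$ have norm at most $Ct^{-1/2}$ on $Y$. For the first operator this follows from \eqref{oseen}. For the second, use the boundedness of $\PP$ on $L^2$ and $L^3$. So $d(t)=\|w(t)\|_Y$ satisfies
\[
d(t)\le C\int_0^t(t-s)^{-1/2}\big(\Lambda(s)d(s)+Ne^{-N^2s}\big)ds,\qquad\Lambda=\|U\|_{L^\infty}+d .
\]
By the Hardy-Littlewood-Sobolev inequality,
\begin{equation}\label{HLS}
\|d\|_{L^6(0,t)}\le C_3\big(\|\Lambda d\|_{L^{3/2}(0,t)}+N^{-1/3}\big).
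\end{equation}
Suppose $\|d\|_{L^6(0,t)}\le1$. Then $\|\Lambda\|_{L^2(0,t)}\le C$ by \eqref{vbound}. Split $(0,t)$ into intervals $(t_{i-1},t_i)$, whose number is bounded independently of $N$, on which $C_3\|\Lambda\|_{L^2}\le\frac12$. H\"older's inequality and \eqref{HLS} give
\[
\|d\|_{L^6(0,t_i)}\le C\|d\|_{L^6(0,t_{i-1})}+CN^{-1/3}.
\]
Hence $\|d\|_{L^6(0,t)}\le CN^{-1/3}$. For large $N$, continuity shows that this bound holds for as long as $\tilde u$ exists in $[0,T]$. Then $\tilde u$ stays bounded in $L^2_tL^\infty_x$, and it exists on $[0,T]$ by the Prodi-Serrin criterion. This proves the first limit.

The third limit follows from \eqref{vv}. Indeed $S(x,Nx)\to0$ in $H^{-1}$, while negligible terms, $U\otimes w$ and $w\otimes w$ tend to zero in $L^1(0,T;L^2)$.

For the second limit we use \eqref{weq} at $x\in B_{r-1}$. The terms $v\otimes w$, $w\otimes v$, $E$ and $e$ are supported in $A$ and tend to zero in $L^1(A\times(0,T))$. They are integrated against bounded kernels, by \eqref{oseen}. The terms $u\otimes w$, $w\otimes u$ and $w\otimes w$ tend to zero in $L^3(0,T;L^\infty)$, which suffices since $t^{-1/2}\in L^{3/2}(0,T)$.
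\end{proof}

\begin{lemma}\label{lem.sum}
Let $0<b<a$. Let $A_l=\{r_l<|x|<r_l'\}$, $l\ge1$, be disjoint annuli with $2\le r_l\to\infty$. Let $M_l\in C_c^\infty(A_l)$ be symmetric, with $\nb\cdot M_l=0$ and $|M_l|\le C_0e^{b|x|^2}$. Then there are $N_l\ge l$, $\rho_l\in C_c^\infty(A_l)$, $D\in L^1(0,T;H^{-1})$ and a weak solution $(u,p)$ with data $u_0=u(\cdot,0)\in C^\infty\cap H^{-3/2}$, such that \eqref{classical} holds and
\begin{equation}\label{structure}
\begin{gathered}
u\otimes u=D+\sum_l\beta_{N_l}(M_l+\rho_lI),\\
p=R_iR_jD_{ij}-\sum_l\beta_{N_l}\rho_l,\qquad u=e^{t\Delta}u_0-\cH\PP\nb\cdot D .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Start from $u^{(0)}=0$. Apply Lemma \ref{lem.layer} to $u^{(l-1)}$ and $M_l$ to obtain $u^{(l)}=u^{(l-1)}+v_l+w_l$. Choose $N_l\ge l$ so large that \eqref{vbound} holds, and that the three quantities in Lemma \ref{lem.layer}, as well as $\|v_l(0)\|_{H^{-3/2}}$ and $\|v_l\|_{L^6(T/(l+1),T;Y)}$, are at most $2^{-l}$.

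Then $u^{(l)}$ converges locally uniformly on $\R^3\times[0,T]$ to $u=\sum v_l+\sum w_l$. Its value at $t=0$ is $u_0=\sum v_l(0)\in C^\infty\cap H^{-3/2}$. The first identity in \eqref{structure} follows by summation. The third follows by passing to the limit in \eqref{mild} for $u^{(l)}$, because $\PP\nb\cdot(M_l+\rho_lI)=0$. Together they show that $(u,p)$ is a weak solution, with $p$ defined by the second identity.

The $v_l$ have disjoint supports, so \eqref{vbound} gives $\int_0^T|\sum v_l|^2dt\le C_2^2e^{b|x|^2}$. Also $\sum w_l\in L^6(0,T;L^2)$. Hence the integral in \eqref{classical} is finite. Finally, for each $\delta>0$ the strong solutions $u^{(l)}$ are bounded in $L^6(\delta,T;Y)$. The standard estimates
\[
\tfrac d{dt}\|\nb^mu^{(l)}\|_2^2+\|\nb^{m+1}u^{(l)}\|_2^2\le C_m\|u^{(l)}\|_\infty^2\|\nb^mu^{(l)}\|_2^2
\]
and the equation bound them in $C^j([2\delta,T];H^m)$ for all $j$ and $m$. So $u\in C^\infty((0,T];H^\infty)$.
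\end{proof}

\subsection{Stresses whose truncations create no pressure}

Let $W(x)=x_3(-x_2,x_1,0)$. This field is harmonic, divergence free and homogeneous of degree two, and $x\cdot W=0$. Write $\si=|x|^2$ and put $S_1=x\otimes W+W\otimes x$, $S_2=\nb W+(\nb W)^T$. Then
\[
S_1x=\si W,\qquad\nb\cdot S_1=6W,\qquad S_2x=W,\qquad\nb\cdot S_2=0 .
\]
For $m\in C_c^\infty(0,\infty)$ define
\[
M[m]=-\tfrac12m'(\si)S_1+\big(m(\si)+\tfrac12\si m'(\si)\big)S_2 .
\]
The four identities above give $M[m]x=mW$ and $\nb\cdot M[m]=0$. So, for radial $\chi_k$ and $r=|x|$,
\begin{equation}\label{toroidal}
\nb\cdot(\chi_kM[m])=r^{-1}(\pd_r\chi_k)\,m\,W,\qquad R_iR_j(\chi_kM[m]_{ij})=0 .
\end{equation}
The second identity holds because a radial multiple of $W$ is divergence free.

We need the heat flow of such multiples. We have $\Delta(\zeta(r)W)=(\zeta''+6r^{-1}\zeta')W$. Hence, for $g\in C_c^\infty(0,\infty)$,
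\[
e^{t\Delta}(g(\si)W)=\zeta[g]\,W,
\]
where $\zeta[g](r,t)$ is the radial solution of the heat equation in $\R^7$ with data $g(r^2)$. In the Poisson integral on $\R^7$, expand $e^{2\la X\cdot X'}$ in a power series and average over spheres. With $\la=1/(4t)$ this gives
\begin{equation}\label{series}
\zeta[g]=c\,\la^{7/2}e^{-\la r^2}\sum_{j\ge0}c_j\frac{(2\la r)^{2j}}{(2j)!}(-1)^j\hat g^{(j)}(\la),\qquad\hat g(\la)=\int_0^\infty e^{-\la\si}\si^{5/2}g(\si)\,d\si .
\end{equation}
Here $c>0$, and $c_j\in(0,1]$ is the mean of $X_1^{2j}$ over the unit sphere.

The next lemma produces a Tychonoff type solution as a limit of heat flows of distant data. Its kernel is modeled on the Post-Widder inversion formula. Put $\la_0=1/(4T)$.

\begin{lemma}\label{lem.PW}
Let $b'>\la_0$ and let $I_0\subset(4,16)$ be a compact interval of positive length. There are $g_l\in C_c^\infty(0,\infty)$, supported in $4^lI_0$ and with $|g_l|+|g_l'|\le Ce^{b'\si}$, such that $\zeta[g_l]W$, extended by zero to $t<0$, converges locally uniformly in $Q$ to a continuous field $Z\not\equiv0$.
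\end{lemma}

\begin{proof}
Take a smooth $\varphi\ge0$ supported in $I_0$ with integral one, and let $\nu=\varphi+(\si\varphi)'$. Its Laplace transform is
\[
\ell(\la)=\int(1+\la\si)e^{-\la\si}\varphi(\si)\,d\si .
\]
On $[-\frac1{16},\infty)$ this function is positive. It increases strictly to $\ell(0)=1$ and then decreases strictly, with exponential decay. Let $L$ be a power of $4$, and $\delta=1/(16L)$, with $L$ so large that
\[
\la_0+\delta+L^{-1}\log\|\nu\|_{L^1}\le b'.
\]
If $4^l<L$ put $g_l=0$. Otherwise let $n=4^l/L$ and
\[
\kappa_l(\la)=d_l\,\ell(L\la)^n\,1_{\{\la>-\delta\}},
\]
with $d_l$ chosen so that $\int\kappa_l=1$. Since $\ell(\la)\ge1-C\la^2$ near $0$, we have $d_l\le Cn^{1/2}$, and $\kappa_l$ is a nonnegative approximate identity. The function $\ell(L\la)^n$ is the Laplace transform of the convolution power $\nu_L^{*n}$, where $\nu_L=L^{-1}\nu(\cdot/L)$. This power is supported in $nLI_0=4^lI_0$, and $\|\nu_L^{*n}\|_{C^1}\le C\|\nu\|_{L^1}^n$.

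Fix a Gevrey function $f\not\equiv0$ supported in $(\la_0,\la_0+\delta)$, with $|f^{(j)}|\le C^{j+1}(j!)^{3/2}$. Define
\[
g_l(\si)=d_l\,\si^{-5/2}\,\nu_L^{*n}(\si)\int e^{\mu\si}f(\mu)\,d\mu .
\]
On the support of $g_l$ we have $n\le\si/L$, so the choice of $L$ gives the required bound. For $\la\ge\la_0$ and $\mu\in\supp f$ we have $\la-\mu>-\delta$, and hence $\hat g_l(\la)=(\kappa_l*f)(\la)$. On $[\la_0,\infty)$ we thus have $\hat g_l^{(j)}\to f^{(j)}$ uniformly and $|\hat g_l^{(j)}|\le C^{j+1}(j!)^{3/2}$. By \eqref{series}, $\zeta[g_l]$ converges locally uniformly for $0<t\le T$. At $r=0$ the limit is $c\la^{7/2}f(\la)\not\equiv0$.

It remains to consider small times. If $t\le1/(64b')$, $|x|\le2^l$ and $|y|\ge2^{l+1}$, then $G_t(x-y)\le Ce^{-2b'|y|^2}$. So $e^{t\Delta}(g_lW)\to0$ uniformly for bounded $x$ and $0<t\le1/(64b')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.C}]
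Fix $\la_0<b'<b<a$. We will apply Lemma \ref{lem.sum} with $M_l=M[m_l]$, where $m_l(|x|^2)$ is supported in $A_l$ and $|m_l|+|m_l'|\le C\si e^{b'\si}$. These bounds imply $|M_l|\le C_0e^{b|x|^2}$.

For every exhaustion, $\chi_kD\to D$ in $L^1(0,T;H^{-1})$. For every radial exhaustion, \eqref{structure} and \eqref{toroidal} therefore give
\[
p^k=R_iR_j(\chi_kD_{ij})-\chi_k\sum_l\beta_{N_l}\rho_l\to p .
\]
So the DLPE holds, by Lemma \ref{lem.grad}.

Suppose now that $k_l\to\infty$ and that $\nb\chi_{k_l}$ vanishes outside $A_l$. Then $\PP\nb\cdot(\chi_{k_l}M_j)=0$ for $j\ne l$, and the same two formulas give
\begin{equation}\label{gap}
u-u^{k_l}=W\int_0^t\beta_{N_l}(s)\,\zeta[g_l](t-s)\,ds+o(1)\quad\text{in }\cD'(Q),\qquad g_l=r^{-1}(\pd_r\chi_{k_l})\,m_l .
\end{equation}
Note that $\beta_{N_l}$ is an approximate identity on $[0,\infty)$.

For a general radial exhaustion, choose $k_l$ so that the sets $\supp\nb\chi_{k_l}$ lie in disjoint annuli $A_l$ with $2\le r_l\to\infty$. Take $m_l=re^{b'r^2}\pd_r\chi_{k_l}$. Then $g_l=e^{b'r^2}(\pd_r\chi_{k_l})^2\ge0$, so every term in \eqref{series} is nonnegative. Since $\int|\pd_r\chi_{k_l}|\,dr\ge1$, the Cauchy-Schwarz inequality gives, for $\la\le b'$,
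\[
\hat g_l(\la)\ge2\int_{r_l}^\infty(\pd_r\chi_{k_l})^2r^6\,dr\ge10\,r_l^5 .
\]
Thus the integral in \eqref{gap} tends to $+\infty$ locally uniformly for $1/(4b')<t<T$. Hence $u$ is not mild along $\chi$.

For $\chi_k=\theta_{2^k}$, take $k_l=l$ and $A_l=\{2^{l+1}<|x|<2^{l+2}\}$. Choose $I_0$ so that $\pd_r\Theta\ne0$ when $r^2\in I_0$. Let $g_l$ be given by Lemma \ref{lem.PW}, and set $m_l=rg_l/\pd_r\chi_l$, which obeys the required bound. Then \eqref{gap} shows that $u^k\to u-Z\ne u$.
\end{proof}

\section{Unconditional DLPE solutions which are not mild}\label{sec.wild}

Let $h$ be as in Theorem \ref{thm.D}, $\omega=e^{-|x|h(|x|)}$ and $\Omega=\R^3\times(T/2,T)$. In this section $L^q$ and $L^q(\omega)$ are taken over $\Omega$. Call $(w,S)$ a \emph{Stokes pair} if $S\in C_c^\infty(\Omega)$ is symmetric, $w\in C_c^\infty((T/2,T);H^\infty)$, and
\[
(\pd_t-\Delta)w+\PP\nb\cdot S=0 .
\]
Stokes pairs form a vector space, and they satisfy $w=-\cH\PP\nb\cdot\mathring S$.

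\begin{lemma}\label{lem.block}
Let $\mu\in C_c^\infty(\Omega)$ and $|\xi|=1$. There are Stokes pairs $(w_n,S_n)$ such that
\[
\|S_n-w_n\otimes w_n+\mu^2\xi\otimes\xi\|_{L^1}+\|S_n\|_{H^{-3}(\R^4)}\to0,\qquad\|w_n\|_{L^2(\omega)}\to\|\mu\|_{L^2(\omega)},
\]
and $\|v\otimes w_n\|_{L^1(\omega)}\to0$ for every $v\in L^2(\omega)$.
\end{lemma}

\begin{proof}
Rotate so that $\xi=e_1$, and let $\nb^\perp=(\pd_2,-\pd_1,0)$. Fix $\gamma,\Psi\in C_c^\infty(0,1)$ with $\int\gamma^2=\int(\Psi''')^2=1$. With $\ell=n^4$ put
\[
g(t)=\ell n^{-1/2}\sum_{j\in\mathbb Z}\gamma\big(\ell^2(t-j/n)\big),\qquad\Phi(x_2)=\ell^{-5/2}n^{-1/2}\sum_{j\in\mathbb Z}\Psi\big(\ell(x_2-j/n)\big),
\]
and $\phi=\Phi'''$. The functions $g^2$ and $\phi^2$ have period $1/n$ and mean one. On bounded intervals,
\begin{equation}\label{sizes}
\|g\|_1\lesssim n^{1/2}\ell^{-1},\quad\|g'\|_1\lesssim n^{1/2}\ell,\quad\|\Phi^{(i)}\|_1\lesssim n^{1/2}\ell^{\,i-7/2},\quad\|\Phi^{(i)}\|_2\lesssim\ell^{\,i-3}.
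\end{equation}
Let $\Gamma(t)$ and $\Xi(x_2)$ be the periodic functions of mean zero with $\Gamma'=g^2-1$ and $\Xi''=\phi^2-1$. Then $|\Gamma|+|\Xi|+|\Xi'|\lesssim1/n$. Set $z=\nb^\perp(\mu g\Phi)$ and
\begin{align*}
w_n&=\Delta z-\PP\nb\cdot(\Gamma\mu^2e_1\otimes e_1),\\
S_n&=-(\pd_t-\Delta)\big(\nb z+(\nb z)^T\big)+(\nb^\perp\otimes\nb^\perp)(\mu^2g^2\Xi)+(\pd_t-\Delta)(\Gamma\mu^2)\,e_1\otimes e_1 .
\end{align*}
This is a Stokes pair, because $z$ and the middle term of $S_n$ are divergence free.

The first term of $S_n$ involves only $g'\Phi^{(i)}$ with $i\le2$ and $g\Phi^{(i)}$ with $i\le4$. By \eqref{sizes} its $L^1$ norm is $O(n\ell^{-1/2})=O(1/n)$. Up to errors $O(1/n)$ in $L^1$, the other two terms are $\mu^2g^2(\phi^2-1)e_1\otimes e_1$ and $\mu^2(g^2-1)e_1\otimes e_1$. Thus
\[
S_n=\mu^2(g^2\phi^2-1)\,e_1\otimes e_1+O_{L^1}(1/n),\qquad w_n=\mu g\phi\,e_1+O_{L^2}(1/n).
\]
The $L^1$ limit follows. The function $g^2\phi^2-1$ is bounded in $L^1_\loc$ and has mean zero on cubes of side $1/n$. This gives the limit of $\|w_n\|_{L^2(\omega)}$ and, since $H^3(\R^4)\subset C^{1/2}$, the $H^{-3}$ limit. Finally, $\mu g\phi$ is bounded in $L^2$ and the measure of its support tends to zero. This gives the last claim.
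\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.D}]
Apply T\"acklind's theorem to $h/4$. It gives a solution $\zeta(x_1,t)\not\equiv0$ of the heat equation for $t<T$, with $\zeta=0$ for $t\le T/2$ and $|\zeta|\le Ce^{|x_1|h(|x_1|)/4}$. The field $Z=(0,0,\zeta)$ is divergence free and belongs to $L^2(\omega)$. For a Stokes pair $(w,S)$, let $E(w,S)$ be the traceless part of $S-(Z+w)\otimes(Z+w)$. It lies in $L^1(\omega)$.

We claim that, given $(w,S)$ and $\epsilon>0$, there is a Stokes pair $(w',S')$ with
\begin{equation}\label{step}
\begin{gathered}
\|E(w',S')\|_{L^1(\omega)}\le\epsilon,\qquad\|S'-S\|_{H^{-3}}\le\epsilon,\\
\|w'-w\|^2_{L^2(\omega)}\le C\big(\|E(w,S)\|_{L^1(\omega)}+\epsilon\big),
\end{gathered}
\end{equation}
where $C$ is universal. To see this, expand $E=E(w,S)$ in the basis $\xi_j\otimes\xi_j$ and add $C|E|$ to each coefficient. Since $\sum\xi_j\otimes\xi_j=2I$, this exhibits $E$ as the traceless part of $\sum_jc_j\,\xi_j\otimes\xi_j$ with $0\le c_j\le C|E|$. Approximate $\sqrt{c_j}$ in $L^2(\omega)$ by $\mu_j\in C_c^\infty(\Omega)$. For $j=1,\dots,6$ in turn, add the pair given by Lemma \ref{lem.block} for $(\mu_j,\xi_j)$, with $n$ large. Each addition changes $S-(Z+w)\otimes(Z+w)$ by $-\mu_j^2\xi_j\otimes\xi_j$, up to an arbitrarily small error in $L^1(\omega)$. This proves \eqref{step}.

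Iterate \eqref{step} from $(0,0)$ with $\epsilon=4^{-i}$, $i\ge1$. The pairs converge in $L^2(\omega)\times H^{-3}(\R^4)$ to a limit $(w,S)$. The field $u=Z+w$ belongs to $L^2(\omega)\subset L^1(\omega)$, and in $\cD'(Q)$ we have
\[
\mathring F=\mathring S,\qquad u=Z-\cH\PP\nb\cdot\mathring S .
\]
Since $(\pd_t-\Delta)Z=0$ in $Q$, $u$ is a weak solution with zero data and pressure $p=R_iR_j\mathring S_{ij}-\frac13|u|^2$. For every exhaustion $\chi_k\mathring S\to\mathring S$ in $H^{-3}(\R^4)$, and $R_iR_j$ is bounded on this space. Therefore
\[
p^k=R_iR_j(\chi_k\mathring S_{ij})-\tfrac13\chi_k|u|^2\to p,\qquad u^k=-\cH\PP\nb\cdot(\chi_k\mathring S)\to u-Z\ne u .
\]
Lemma \ref{lem.grad} completes the proof.
\end{proof}

\section{Applications}\label{sec.app}

In this section $\Theta$ is radial and $\chi_k=\theta_{R_k}$ with $R_k\to\infty$. We consider weak solutions with $u_0\in L^1_\loc$ such that, for an integer $m\ge1$ and all $\tau<T$,
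\begin{equation}\label{poly}
\int_{B_R}|u_0|\,dx=o(R^{3+m/2}),\qquad\int_0^\tau\!\!\int_{B_R}|u|^2\,dx\,dt=o(R^{3+m})\qquad\text{as }R\to\infty .
\end{equation}
This allows $|u|=o(|x|^{m/2})$. It implies \eqref{G}, but it does not imply \eqref{W}, even for $m=1$. By Lemmas \ref{lem.grad} and \ref{lem.defect}, mildness and the DLPE along $\chi$ are both equivalent to
\[
P_k:=J\nb(p-p^k)\to0 .
\]

Let $R=R_k$. In $B_{2R}$ the field $P_k$ is the gradient of a harmonic function, so $P_k=\eta_R*P_k$ in $B_R$. By \eqref{weak},
\[
P_k=1_{\{t>0\}}(u_0-u)+J(\Delta u-\nb\cdot F-\nb p^k).
\]
We use $\|\nb^n\eta_R\|_\infty+\|\nb^nR_iR_j\eta_R\|_\infty\le C_nR^{-3-n}$ and $\int_0^\tau\!\int_{B_{2R}}|u|=o(R^{3+m/2})$. In the norm of $L^1(0,\tau;L^\infty(B_R))$ they give
\begin{equation}\label{Pk}
\nb^n\big(P_k-\eta_R*(u_0-u)\big)=o(R^{m-1-n}),\qquad\nb^n\eta_R*(u_0-u)=o(R^{m/2-n}).
\end{equation}

\subsection{A criterion in terms of the mean velocity}

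\begin{theorem}\label{thm.mean}
Assume \eqref{poly} with $m=1$. Then $u$ is mild along $\chi$, or equivalently $p$ satisfies the DLPE along $\chi$, if and only if
\[
1_{\{t>0\}}\int\eta_{R_k}(x)\big(u(x,t)-u_0(x)\big)\,dx\to0\qquad\text{in }\cD'(-\infty,T).
\]
\end{theorem}

This contains the sufficient condition of \cite[Theorem 1.5]{BK}, where $u$ is uniformly local and both integrals in \eqref{poly} are $o(R^3)$. Criteria of this kind for the Euler equations are due to Cobb \cite{Cobb} and to Cobb and Koch \cite{CK}.

\begin{proof}
By \eqref{Pk} with $n=1$, $\nb P_k\to0$. So $P_k\to0$ if and only if $P_k(0,\cdot)\to0$. Now use the first estimate in \eqref{Pk} with $n=0$.
\end{proof}

\subsection{Symmetric solutions}

It is known that symmetry cancels the leading far-field terms of the kernels; see Brandolese \cite{Br} and Elgindi and Jeong \cite{EJ}. In our setting it has the following consequence.

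\begin{theorem}\label{thm.sym}
Let $m\ge2$. Let $\Sigma$ be a subgroup of $O(3)$ which leaves no nonzero homogeneous harmonic polynomial of degree $1,\dots,m-1$ invariant. Assume \eqref{poly}, and that $u_0(Ox)=Ou_0(x)$ and $u(Ox,t)=Ou(x,t)$ for all $O\in\Sigma$. Then $u$ is mild along $\chi$ and $p$ satisfies the DLPE along $\chi$.
\end{theorem}

\begin{proof}
Since $m/2\le m-1$, \eqref{Pk} gives $\nb^{m-1}P_k\to0$. The field $P_k$ has the same symmetry as $u$. So its harmonic potential is invariant under $\Sigma$, and so is each homogeneous term in the Taylor series of this potential. Hence $\nb^nP_k(0,t)=0$ for $n\le m-2$, and Taylor's formula gives $P_k\to0$.
\end{proof}

One can take $m=2$ for odd fields, $m=4$ for the rotation group of the cube, and $m=6$ for that of the icosahedron. Thus every odd weak solution with $|u_0|+|u|=o(|x|)$ is mild along $\chi$, and so is every icosahedral one with $|u_0|+|u|=o(|x|^3)$, with no assumption on the pressure.

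\end{document}
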